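\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ef}{\mathfrak E}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ab}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\cb}{\boldsymbol c}
\newcommand{\yb}{\boldsymbol y}
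\newcommand{\xib}{\boldsymbol\xi}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}: }

\title{Asymptotic equivalence for regression with Gauss-Markov errors: necessary and sufficient conditions and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare nonparametric regression, with the increments of a Gauss-Markov process as errors, to its continuous time counterpart. For every such process and every Sobolev ellipsoid of smoothness $\beta>1/2$ we determine the Le Cam distance between the two models up to universal constants. This follows from a variational formula for the distance between any two Gaussian shift experiments on an ellipsoid. For non-degenerate processes the formula leads to explicit necessary and sufficient conditions for asymptotic equivalence over Sobolev and H\"older classes. In particular, the H\"older index $\gamma>1/2$ that Dette and Kroll require of the derivative of the time change can be lowered to $\gamma>1/(8\beta+4)$, and equivalence can fail at $\gamma=1/(8\beta+4)$. For smooth covariance kernels we find the exact rate of convergence, which has four regimes.
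\end{abstract}

\section{Introduction}

By a theorem of Brown and Low \cite{BL}, regression with independent standard normal errors and the Gaussian white noise model are asymptotically equivalent if the regression function has smoothness larger than $1/2$. These two models are the special case $\Xi=W$, with $W$ a Brownian motion, of
\begin{equation}\label{eq:regr}
Y_{i,n}=f\Big(\frac in\Big)+\sqrt n\,\big(\Xi_{i/n}-\Xi_{(i-1)/n}\big),\qquad i=1,\dots,n,
\end{equation}
and
\begin{equation}\label{eq:cont}
Y_t=\int_0^tf(s)\,\dd s+\frac1{\sqrt n}\,\Xi_t,\qquad t\in[0,1].
\end{equation}
For $\Xi=W$, Rohde \cite{Ro} obtains the rate $n^{1/2-\beta}$ for the Le Cam distance over periodic Sobolev ellipsoids of smoothness $\beta$, and Rei\ss{} \cite{Re} treats multivariate and random designs.

Fewer results allow for dependent errors. Carter \cite{Ca} considers noise that is decorrelated by a wavelet basis. Schmidt-Hieber \cite{SH} studies fractional noise and formulates sufficient conditions in terms of the reproducing kernel Hilbert space (RKHS). The work closest to ours is that of Dette and Kroll \cite{DK}, in which $\Xi_t=v(t)W_{q(t)}$ is a Gauss-Markov process. They prove that \eqref{eq:regr} and \eqref{eq:cont} are asymptotically equivalent over Sobolev and H\"older classes of smoothness larger than $1/2$, provided that $v$ and $q'$ are bounded away from zero and that $v'$ and $q'$ are H\"older continuous with index $\gamma>1/2$. They also show that equivalence fails for the Brownian bridge. This leaves open for which processes equivalence holds. The rate of convergence is left open as well \cite[Remark~4.3]{DK}.

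The aim of this paper is to answer these questions. Our main result, Theorem~\ref{thm:GM}, gives the order of the Le Cam distance over Sobolev ellipsoids for every $n$, with no smoothness or boundedness condition on $v$ and $q$. We then evaluate it. If $q'$ is bounded above and below, and $v$ is positive with a square integrable derivative, then equivalence depends only on the oscillation of $q'$ between neighbouring design points, and we give the exact condition. The critical H\"older index of $q'$ is $1/(8\beta+4)$, which is always below $1/8$, and bounded variation of $q'$ is also sufficient. For smooth $v$ and $q$ the distance is of order $n^{1/2-\beta}+s_n$, where $s_n$ is $n^{-1+1/(2\beta)}$, $n^{-1+1/(4\beta)}$, $n^{-1+1/(4\beta+2)}$ or $0$, depending on the process.

The proofs in \cite{SH,DK} analyze one particular Markov kernel, based on Kriging. This cannot yield necessary conditions, and it does not reach below $\gamma=1/2$ (Remark~\ref{rem:Kriging}). We optimize over all linear maps instead, and show that on an ellipsoid no Markov kernel is better by more than a constant factor. For unrestricted finite-dimensional parameters, Gaussian shift experiments were compared by Hansen and Torgersen \cite{HT} and Swensen \cite{Sw}; the difficulty here is the constraint on the parameter. Several of our tools have precedents. Hilbert--Schmidt bounds for a perturbed covariance are used in \cite{Re}. Lower bounds from Bayes risks under product priors appear in Brown and Zhang \cite{BZ}, Ray and Schmidt-Hieber \cite{RS} and Axelrod et al.\ \cite{AG}. Our adaptive dyadic partitions are in the spirit of Birman and Solomjak \cite{BS}.

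Section~\ref{s:forms} associates a quadratic form with each model. Section~\ref{s:abstract} contains the general results. Section~\ref{s:specific} gives the explicit criteria, the rates and two sharp thresholds. All proofs are in the Appendix.

\subsection*{Notation}
Vectors are bold, and $|\cdot|$ denotes the Euclidean norm or the length of an interval. The norm of $L^2([0,1])$ is $\|\cdot\|$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. We put $t_i=i/n$, $I_i=(t_{i-1},t_i]$ and $F_f(t)=\int_0^tf$. The step functions $S_nf$ and $E_nf$ equal $f(t_i)$ and $n\int_{I_i}f$, respectively, on the cell $I_i$. The constants $c,C>0$ and those implied by $\lesssim$ and $\asymp$ are universal in Section~\ref{s:abstract} and Appendix~\ref{app:A}. Elsewhere they may depend on the process and the function class, but on nothing else.

\section{The quadratic forms associated with a Gauss-Markov process}\label{s:forms}

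\subsection{Gauss-Markov processes and their RKHS}

Throughout, $\Xi$ is a centered Gauss-Markov process on $[0,1]$ with continuous paths and $\Xi_0=0$. If it is non-degenerate on $(0,1)$, its covariance is $u(s)v(t)$ for $s\le t$, and it has the law of $v(t)W_{q(t)}$ with $q=u/v$ strictly increasing \cite{Do,MM}. Let $\Hc$ be its RKHS. By the Cameron--Martin theorem \cite[Section~2.4]{Bo}, the laws of $\Xi+F$ and $\Xi$ are equivalent if $F\in\Hc$ and singular otherwise. If $v>0$ on $[0,1]$ and $q(0)=0$, then by \cite[Section~2.2]{DK}
\begin{equation}\label{eq:RKHS}
\Hc=\Big\{F:\ F(t)=v(t)\int_0^tg\,\dd q,\ g\in L^2(\dd q)\Big\},\qquad \|F\|_\Hc=\|g\|_{\dd q},
\end{equation}
where $\|\cdot\|_{\dd q}$ is the norm of $L^2([0,1],\dd q)$.

\subsection{Information forms}

Let $P$ be a non-negative quadratic form on a real vector space $V$, and let $\Theta\subset V$. The \emph{Gaussian shift experiment} $\Gf(P)$ with parameter set $\Theta$ has likelihood ratios $\exp(Z(f)-P(f)/2)$, where $Z$ is a centered Gaussian process that is linear in $f$ and has variance $P(f)$. It is determined by $P$ up to equivalence. If $\dim V<\infty$, it amounts to observing $\mathcal N(Af,I)$ for any linear map $A$ with $|Af|^2=P(f)$.

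For a class $\Theta$ of continuous functions, let $\Ef_{1,n}(\Theta)$ and $\Ef_{2,n}(\Theta)$ be the experiments \eqref{eq:regr} and \eqref{eq:cont}. The partial sums of \eqref{eq:regr}, divided by $n$, are $F_{S_nf}(t_i)+n^{-1/2}\Xi_{t_i}$. Suppose that the covariance matrix $\Sigma_n$ of $(\Xi_{t_i})_{i=1}^n$ is invertible and that $F_f\in\Hc$ for all $f\in\Theta$. Then the two experiments are $\Gf(P_n)$ and $\Gf(Q_n)$, where
\begin{equation}\label{eq:PQ}
P_n(f)=n\,\mathbf F^\top\Sigma_n^{-1}\mathbf F,\quad \mathbf F=(F_{S_nf}(t_i))_{i=1}^n,\qquad Q_n(f)=n\|F_f\|_\Hc^2 .
\end{equation}
In the setting of \eqref{eq:RKHS}, put $Uf=\dd(F_f/v)/\dd q$. Let $\Pi_n$ be the orthogonal projection in $L^2(\dd q)$ onto the functions that are constant on each cell. Since $\Xi/v$ has independent increments,
\begin{equation}\label{eq:PQU}
P_n(f)=n\|\Pi_nUS_nf\|_{\dd q}^2,\qquad Q_n(f)=n\|Uf\|_{\dd q}^2 .
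\end{equation}

\section{An abstract characterization of asymptotic equivalence}\label{s:abstract}

\subsection{The Le Cam distance}

The deficiency of $\Ef_1$ with respect to $\Ef_2$ is
\[
\delta(\Ef_1,\Ef_2)=\inf_K\sup_{f\in\Theta}\|K\mathbf P_{1,f}-\mathbf P_{2,f}\|_{\mathrm{TV}},
\]
where $K$ runs through the Markov kernels and the total variation distance takes values in $[0,1]$. The Le Cam distance $\Delta$ is the larger of the two deficiencies. We write $\Delta_n(\Theta)=\Delta(\Ef_{1,n}(\Theta),\Ef_{2,n}(\Theta))$, so asymptotic equivalence means $\Delta_n(\Theta)\to0$. We use the following standard facts \cite{LC,To}.

\begin{enumerate}[label=(D\arabic*)]
\item For dominated experiments on Polish spaces, $\delta$ is the supremum of the deficiencies over the finite subsets of $\Theta$. (For such experiments Le Cam's transitions can be replaced by Markov kernels \cite[Proposition~9.2]{Nu}.)
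\item For every non-negative quadratic form $N$ we have $\delta(\Gf(P+N),\Gf(Q+N))\le\delta(\Gf(P),\Gf(Q))$. Indeed, $\Gf(P+N)$ is equivalent to $\Gf(P)\otimes\Gf(N)$, and a kernel can be applied to the first factor alone.
\item If $0,f\in\Theta$, the total variation distances between the laws under $0$ and $f$ differ by at most $2\Delta$ between the two experiments. With $\Phi$ the standard normal distribution function, this gives
\[
\Delta(\Gf(P),\Gf(Q))\ge\big|\Phi(\sqrt{Q(f)}/2)-\Phi(\sqrt{P(f)}/2)\big| .
\]
\end{enumerate}

\subsection{Necessary and sufficient conditions}

Let $P,Q$ be non-negative quadratic forms on $V$, and let $\Theta\subset V$. We call a finite family $(f_k)$ in $V$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\sum_kN(f_k)\le\sup_{f\in\Theta}N(f)$ for every non-negative quadratic form $N$ on $V$, and
\item $(P+Q)(\sum_kc_kf_k)\le|\cb|^2$ for every real vector $\cb$.
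\end{enumerate}
An \emph{ellipsoid} is a set $\Theta=\{f\in V:\|f\|_*\le1\}$, where the norm $\|\cdot\|_*$ comes from an inner product. For an ellipsoid, (A1) simply says that $\sum_k\|f_k\|_*^2\le1$. Define
\begin{equation}\label{eq:rho}
\Gamma(f)=\big|\sqrt{Q(f)}-\sqrt{P(f)}\big|,\qquad
\rho(P,Q;\Theta)=\sup_{(f_k)\text{ admissible}}\Big(\sum_k\Gamma(f_k)^2\Big)^{1/2}.
\end{equation}
Thus $\rho$ adds up one-dimensional discrepancies, and (A2) caps the signal-to-noise ratio in every direction at one.

\begin{theorem}\label{thm:shift}
There are universal constants $c,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item For every $\Theta$, we have $\Delta(\Gf(P),\Gf(Q))\le C\min\{1,\rho(P,Q;\Theta)\}$.
\item If $\Theta$ is an ellipsoid, then $\Delta(\Gf(P),\Gf(Q))\ge c\min\{1,\rho(P,Q;\Theta)\}$.
\end{enumerate}
\end{theorem}

For a real $1$-periodic function $f$ with Fourier coefficients $\theta_k$, put $\|f\|_{H^\beta}^2=\sum_{k\in\Z}(1+|k|)^{2\beta}|\theta_k|^2$. As in \cite{DK}, the Sobolev ellipsoid is $\Theta(\beta,L)=\{f:\|f\|_{H^\beta}\le L\}$. We always take $L>0$ and $\beta>1/2$, which is the range in which point values are defined. We write $\Gamma_n$ and $\rho_n$ for the quantities \eqref{eq:rho} formed with \eqref{eq:PQ}.

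\begin{theorem}\label{thm:GM}
Let $\Xi$ be any centered Gauss-Markov process with continuous paths and $\Xi_0=0$, and let $\Theta=\Theta(\beta,L)$.
\begin{enumerate}[(i)]
\item If $F_f\notin\Hc$ for some $f\in\Theta$, then $\Delta_n(\Theta)\ge1/2$ for all $n$.
\item Otherwise $\Sigma_n$ is invertible for all $n$, and with universal constants
\[
c\min\{1,\rho_n\}\le\Delta_n(\Theta)\le C\min\{1,\rho_n\}.
\]
\end{enumerate}
Hence the experiments are asymptotically equivalent if and only if $F_f\in\Hc$ for all $f\in\Theta$ and $\rho_n\to0$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:A}. The Brownian bridge falls under (i), because all elements of its RKHS vanish at $1$. The proof does not use the Markov property, so Theorem~\ref{thm:GM} holds for every continuous centered Gaussian process starting at zero.

\section{Specific function classes, rates and counterexamples}\label{s:specific}

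We now evaluate $\rho_n$. In Sections~\ref{ss:sob}--\ref{ss:rates} we work under the following assumption. It is implied by the hypotheses of \cite[Theorems~4.1 and~4.5]{DK}, and it requires no continuity of $q'$ or $v'$.

\begin{assumption}\label{ass}
We have $\Xi_t=v(t)W_{q(t)}$, where
\begin{enumerate}[a)]
\item $q$ is absolutely continuous, $q(0)=0$, and $q'$ and $1/q'$ are essentially bounded,
\item $v$ is continuous and positive on $[0,1]$, and
\item $v$ is locally absolutely continuous on $(0,1]$ with $\int_0^1t\,v'(t)^2\,\dd t<\infty$.
\end{enumerate}
\end{assumption}

The criteria involve the mean square oscillation of $q'$ within the cells. For an interval $J\subset[0,1]$ put
\[
e_n=(q'-E_nq')^2,\qquad \eps_J=\eps_{J,n}=\frac1{|J|}\int_Je_n(t)\,\dd t .
\]

\subsection{A criterion for Sobolev ellipsoids}\label{ss:sob}

Let $\Jc$ run through the finite families of disjoint dyadic subintervals of $(0,1]$, and set
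\begin{equation}\label{eq:omega}
\omega_n(\beta)^2=\sup_{\Jc}\ \frac{\sum_{J\in\Jc}\eps_J^2}{1+n^{-1}\sum_{J\in\Jc}|J|^{-2\beta}} .
\end{equation}

\begin{theorem}\label{thm:sob}
Under Assumption~\ref{ass},
\[
c\min\{1,\omega_n(\beta)\}-o(1)\le\Delta_n(\Theta(\beta,L))\le C\omega_n(\beta)+o(1).
\]
In particular, asymptotic equivalence over $\Theta(\beta,L)$ holds if and only if $\omega_n(\beta)\to0$.
\end{theorem}

\begin{remark}
The criterion does not involve $v$, and condition c) is necessary away from the origin. Indeed, under a) and b), formula \eqref{eq:RKHS} shows that $F_1(t)=t$ lies in $\Hc$ only if $v$ is locally absolutely continuous on $(0,1]$ with $\int_0^1t^2v'(t)^2\,\dd t<\infty$. If this fails, Theorem~\ref{thm:GM}(i) applies.
\end{remark}

\subsection{A criterion for H\"older classes}

For $0<\alpha\le1$, $0<L<\infty$ and $0<M\le\infty$, let $\Fc(\alpha,L,M)$ consist of the functions on $[0,1]$ with $|f(x)-f(y)|\le L|x-y|^\alpha$ and $|f|\le M$. Let $\Jc_n$ be the partition of $(0,1]$ into $\lceil n^{1/(2\alpha+1)}\rceil$ intervals of equal length, and set
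\[
\widetilde\omega_n(\alpha)^2=\sum_{J\in\Jc_n}\eps_J^2 .
\]

\begin{theorem}\label{thm:hol}
Under Assumption~\ref{ass}, asymptotic equivalence over $\Fc(\alpha,L,M)$ holds if and only if $\alpha>1/2$ and $\widetilde\omega_n(\alpha)\to0$. For $\alpha>1/2$,
\[
c\min\{1,\widetilde\omega_n(\alpha)\}-o(1)\le\Delta_n(\Fc(\alpha,L,M))\le C\widetilde\omega_n(\alpha)+o(1).
\]
\end{theorem}

The case $M=\infty$, which \cite[Theorem~4.5]{DK} covers when $vq'$ is constant, needs no additional hypothesis.

\subsection{Exact rates for smooth kernels}\label{ss:rates}

\begin{theorem}\label{thm:rates}
Let Assumption~\ref{ass} hold with $v,q\in C^2([0,1])$, and put $w=1/(v^2q')$. Then $\Delta_n(\Theta(\beta,L))\asymp n^{1/2-\beta}+s_n$, where
\[
s_n=\begin{cases}
n^{-1+1/(2\beta)}&\text{if }w(0)\ne w(1),\\
n^{-1+1/(4\beta)}&\text{if }w(0)=w(1)\text{ and }wv'\text{ is not constant},\\
n^{-1+1/(4\beta+2)}&\text{if }w(0)=w(1),\ wv'\text{ is constant and }w\text{ is not},\\
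0&\text{if }w\text{ and }v'\text{ are constant}.
\end{cases}
\]
\end{theorem}

The Ornstein--Uhlenbeck process started at zero has $v(t)=e^{-t}$ and $q(t)=e^{2t}-1$, and belongs to the second case. Brownian motion belongs to the fourth, and so does the conditioned Slepian process of \cite{DK}, for which $u(t)=t$ and $v(t)=2-t$. The fourth case is the only one in which Rohde's rate holds for all $\beta$.

\subsection{Thresholds for non-equivalence}

\begin{theorem}\label{thm:threshold}
Let $\Theta=\Theta(s,L)$ with $s>1/2$, or $\Theta=\Fc(s,L,M)$ with $1/2<s\le1$.
\begin{enumerate}[(i)]
\item Let Assumption~\ref{ass} hold. If $q'$ is H\"older continuous with index $\gamma>1/(8s+4)$, or has bounded variation, then $\Delta_n(\Theta)\to0$.
\item There is a process satisfying Assumption~\ref{ass}, with $v\equiv1$ and $q'$ H\"older continuous with index $\gamma=1/(8s+4)$, such that $\liminf_n\Delta_n(\Theta)>0$.
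\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Kriging}
For $v\equiv1$ and constant $f\neq0$, condition (ii) of \cite[Theorem~3.1]{DK} requires $\|(I-\Pi_n)(1/q')\|_{\dd q}=o(n^{-1/2})$, that is, $\|q'-E_nq'\|=o(n^{-1/2})$. This fails for the Weierstrass functions \eqref{eq:weier} with $\gamma\le1/2$. By Theorem~\ref{thm:threshold}(i), that condition is therefore not necessary for equivalence.
\end{remark}

Outside Assumption~\ref{ass} we have no general closed form comparable to \eqref{eq:omega}. There the criterion for Sobolev ellipsoids remains the variational one of Theorem~\ref{thm:GM}, and for H\"older classes we only prove that $\rho_n\to0$ is sufficient. Our last result shows that the variational criterion can be evaluated in a basic example where $q'$ vanishes or is unbounded.

\begin{theorem}\label{thm:power}
Let $\Xi_t=W_{t^p}$ with $p>0$. Asymptotic equivalence over $\Theta(\beta,L)$ holds if and only if $p<2\min\{\beta,1\}$.
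\end{theorem}

\appendix

\section{Proofs of the results in Section~\ref{s:abstract}}\label{app:A}

\subsection{Proof of Theorem~\ref{thm:shift}}

Write $\Delta=\Delta(\Gf(P),\Gf(Q))$. By (D3),
\begin{equation}\label{eq:two}
\Delta\gtrsim\Gamma(f)\qquad\text{if }0,f\in\Theta\text{ and }(P+Q)(f)\le1 .
\end{equation}
We first extend this bound to many directions.

\begin{lemma}\label{lem:cube}
Let $0\in\Theta$. Let the finite family $(g_k)$ satisfy \textup{(A2)} and $(Q-P)(\sum_kc_kg_k)=\sum_kr_kc_k^2$ for all $\cb$. Suppose that for independent uniform signs $\xi_k$ and every index set $S$, the sum $\sum_{k\in S}\xi_kg_k$ lies in $\Theta$ with probability at least $7/8$. Then $\Delta\gtrsim\min\{1,R\}$, where $R^2=\sum_kr_k^2$.
\end{lemma}

\begin{proof}
Let $R>0$. By passing to a subfamily and, if necessary, interchanging $P$ and $Q$, we may assume that $0<r_k\le1$ for all $k$. This costs at most a factor $\sqrt2$ in $R$. Put $p=\Phi(-1)$, and choose a universal constant $A$ such that
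\[
\Phi(-\sqrt{1+x})\le p-3x/A\qquad\text{for }0\le x\le2 .
\]
If $r_k>R/A$ for some $k$, then \eqref{eq:two} gives $\Delta\gtrsim\Gamma(g_k)\ge r_k/\sqrt2\gtrsim R$. Otherwise put $m=\lceil A/R\rceil$, so that $mr_k\le2$ for all $k$.

Let $\Gf_j$ be the experiment with independent observations $x_k\sim\mathcal N(\sqrt{1+jr_k}\,\xi_k,1)$. Its parameters are the sign vectors $\xib$ with $\sum_k\xi_kg_k\in\Theta$. By (A2), the form
\[
N_j(\cb)=|\cb|^2-P\Big(\sum_kc_kg_k\Big)+j\sum_kr_kc_k^2
\]
is non-negative for $j\ge0$. Adding it to $P$ and to $Q$ gives the forms of $\Gf_j$ and $\Gf_{j+1}$. Hence (D2) and the triangle inequality yield $\delta(\Gf_0,\Gf_m)\le m\Delta$.

Now let $\xib$ be uniform on all sign vectors. We say that a guess $\ab$ of $\xib$ fails if
\[
\sum_kr_k\mathbf 1\{a_k\ne\xi_k\}>p\sum_kr_k-\tfrac32R .
\]
For the rule $a_k=\operatorname{sign}x_k$, the left side has variance at most $R^2/4$. Its mean is $p\sum_kr_k$ for $j=0$, and at most $p\sum_kr_k-3R$ for $j=m$. By Chebyshev's inequality this rule fails with probability at least $7/8$ for $j=0$, and at most $1/8$ for $j=m$.

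Given the data, the $\xi_k$ are independent, and the sign rule minimizes each conditional error probability. It therefore minimizes the probability of failure among all randomized rules. Take a kernel from $\Gf_0$ to $\Gf_m$ with error $\eta$ and compose it with the sign rule. The resulting rule fails with probability at most $1/8+\eta+1/8$, where the last term accounts for sign vectors outside the parameter set. Thus $\eta\ge5/8$, and $\Delta\ge5/(8m)\gtrsim\min\{1,R\}$.
\end{proof}

The proof of the theorem has five steps. In the first three, $V_0\subset V$ is a finite-dimensional subspace and $\Theta_0\subset\Theta\cap V_0$ is compact and non-empty.

\step{First step} We choose coordinates. Modulo the null space of $P+Q$ in $V_0$, diagonalize $P=\sum_jp_jz_j^2$ and $Q=\sum_jq_jz_j^2$ simultaneously. Put $y_j=(\sqrt{p_j}+\sqrt{q_j})z_j$, and let $X$ be the diagonal matrix with entries $(\sqrt{q_j}-\sqrt{p_j})/(\sqrt{q_j}+\sqrt{p_j})$. With $\yb=\yb(f)$ we have
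\[
P(f)=\tfrac14|(I-X)\yb|^2,\qquad Q(f)=\tfrac14|(I+X)\yb|^2 .
\]
Hence $(Q-P)(f)=\langle X\yb,\yb\rangle$, and
\begin{equation}\label{eq:coord}
\tfrac12|\yb|^2\le(P+Q)(f)\le|\yb|^2,\qquad
|\yb|\,\Gamma(f)\le|\langle X\yb,\yb\rangle|\le\sqrt2\,|\yb|\,\Gamma(f).
\end{equation}
For a square matrix $Z$ let $Z_s=(Z+Z^\top)/2$, and define
\[
\kappa^2=\inf_Z\Big\{\|Z_s\|_{\HS}^2+\max_{f\in\Theta_0}|(X-Z)\yb(f)|^2\Big\}.
\]

\step{Second step} We show that the Le Cam distance on $\Theta_0$ is at most $C\kappa$. We may assume $\kappa<1/32$. Take any $Z$ with $\|Z_s\|_{\HS}\le1/32$. Then $\langle(I-Z)\yb,\yb\rangle\ge|\yb|^2/2$, so $(I-Z)^{-1}$ exists and has operator norm at most $2$. The Cayley transform $T=(I-Z)^{-1}(I+Z)$ satisfies
\begin{align*}
\tfrac12T(I-X)-\tfrac12(I+X)&=(I-Z)^{-1}(Z-X),\\
TT^\top-I&=4(I-Z)^{-1}Z_s(I-Z^\top)^{-1}.
\end{align*}
In particular $\|TT^\top-I\|_{\HS}\le16\|Z_s\|_{\HS}\le1/2$. Apply $T$ to an observation from $\mathcal N(\frac12(I-X)\yb,I)$. Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, the Kullback--Leibler divergence of the resulting law from $\mathcal N(\frac12(I+X)\yb,I)$ is at most
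\[
2|(X-Z)\yb|^2+128\|Z_s\|_{\HS}^2 .
\]
Pinsker's inequality bounds one deficiency by $C\kappa$. Replacing $(X,Z)$ by $(-X,-Z)$ bounds the other.

\step{Third step} We bound $\kappa$ by duality. The function
\[
\varphi(Z,\Lambda)=\|Z_s\|_{\HS}^2+\operatorname{tr}\big((X-Z)\Lambda(X-Z)^\top\big)
\]
is convex in $Z$ and affine in $\Lambda$. Let $\Lambda$ range over the convex hull of $\{\yb(f)\yb(f)^\top:f\in\Theta_0\}$, which is compact. By the minimax theorem \cite{Si}, there is a finite convex combination $\Lambda=\sum_j\pi_j\yb(h_j)\yb(h_j)^\top$, with $h_j\in\Theta_0$, such that $\kappa^2=\inf_Z\varphi(Z,\Lambda)$.

Write all matrices in an orthonormal eigenbasis $(\bb_i)$ of $\Lambda$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$. The trace in $\varphi$ is then $\sum_{i,j}\lambda_j(X-Z)_{ij}^2$. For $i\le j$ we define $Z$ as follows. If $\lambda_j>1$, put $Z_{ij}=Z_{ji}=X_{ij}$. If $\lambda_j\le1$, put $Z_{jj}=0$ and $Z_{ji}=-Z_{ij}=X_{ij}$ for $i<j$. This gives
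\begin{align}
\kappa^2&\le\sum_{\lambda_i,\lambda_j>1}X_{ij}^2+\sum_{\lambda_j\le1}\lambda_j\Big(X_{jj}^2+4\sum_{i<j}X_{ij}^2\Big)\notag\\
&\le2\sum_{i,j}\min\{1,\lambda_i,\lambda_j\}X_{ij}^2=2\int_0^1\sum_kr_{t,k}^2\,\dd t,\label{eq:layer}
\end{align}
where the $r_{t,k}$ are the eigenvalues of the block $X_t=(X_{ij})_{\lambda_i,\lambda_j>t}$.

Next we lift the eigenvectors to $V_0$. Put $H\ab=\sum_ja_j\sqrt{\pi_j}h_j$. The singular value decomposition of $\yb\circ H$ gives orthonormal vectors $\ab_i$ with $\yb(H\ab_i)=\sqrt{\lambda_i}\bb_i$ whenever $\lambda_i>0$. For every non-negative form $N$, the elements $\tilde b_i=H\ab_i/\sqrt{\lambda_i}$ satisfy
\[
\sum_i\lambda_iN(\tilde b_i)\le\operatorname{tr}(N\circ H)=\sum_j\pi_jN(h_j)\le\sup_\Theta N .
\]
Apply to $(\tilde b_i)_{\lambda_i>t}$ an orthogonal matrix that diagonalizes $X_t$, and call the resulting family $(g_{t,k})_k$. We choose it piecewise constant in $t$. The vectors $\yb(g_{t,k})$ form an orthonormal basis of the span of $\{\bb_i:\lambda_i>t\}$, so $(g_{t,k})_k$ satisfies (A2) by \eqref{eq:coord}. Moreover,
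\begin{equation}\label{eq:lift}
(Q-P)\Big(\sum_kc_kg_{t,k}\Big)=\sum_kr_{t,k}c_k^2,\qquad\int_0^1\sum_kN(g_{t,k})\,\dd t\le\sup_\Theta N .
\end{equation}

\step{Fourth step} We prove (i). Split $(0,1)$ into finitely many intervals on which $(g_{t,k})_k$ is constant. From an interval of length $l$ take the elements $\sqrt l\,g_{t,k}$, and let $(f_k)$ be the family of all these elements. It satisfies (A1) by \eqref{eq:lift}. The matrix $\sum_k\yb(f_k)\yb(f_k)^\top$ is an average of orthogonal projections, so \eqref{eq:coord} gives (A2). By \eqref{eq:coord} and \eqref{eq:layer},
\[
\kappa^2\le4\sum_k\Gamma(f_k)^2\le4\rho(P,Q;\Theta)^2 .
\]
Now apply the second step to all finite sets $\Theta_0$, and use (D1).

\step{Fifth step} We prove (ii). We may assume that $\Delta$ is smaller than the constant implied in Lemma~\ref{lem:cube}. Let $(f_k)$ be any admissible family, $V_0$ its span and $\Theta_0=\Theta\cap V_0$. For every $Z$ we have $\langle X\yb,\yb\rangle=\langle Z_s\yb,\yb\rangle+\langle(X-Z)\yb,\yb\rangle$. Hence
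\[
\Gamma(f_k)\le|Z_s\yb(f_k)|+|(X-Z)\yb(f_k)| .
\]
Condition (A2) gives $\sum_k\yb(f_k)\yb(f_k)^\top\le2I$, and (A1) gives $\sum_k\|f_k\|_*^2\le1$. Therefore $\sum_k\Gamma(f_k)^2\le4\kappa^2$, and it remains to show that $\kappa\lesssim\Delta$.

Fix $t$ and put $\sigma(t)=\sum_k\|g_{t,k}\|_*^2$. If $\|g_{t,k}\|_*>1/4$, then \eqref{eq:two}, applied to $g_{t,k}/(4\|g_{t,k}\|_*)$, gives $r_{t,k}^2\lesssim\Delta^2\|g_{t,k}\|_*^2$. The other indices can be split into at most $1+16\sigma(t)$ groups, each with $\sum\|g_{t,k}\|_*^2\le1/8$. By Markov's inequality Lemma~\ref{lem:cube} applies to each group, so $\sum r_{t,k}^2\lesssim\Delta^2$ within a group. Altogether,
\[
\sum_kr_{t,k}^2\lesssim\Delta^2(1+\sigma(t)).
\]
By \eqref{eq:lift} we have $\int_0^1\sigma\le1$, so \eqref{eq:layer} yields $\kappa\lesssim\Delta$.\qed

\subsection{Proof of Theorem~\ref{thm:GM}}

Suppose first that $\Sigma_n$ is singular. Then $\sum_{i\le j}b_i\Xi_{t_i}=0$ almost surely, for some $j$ and coefficients with $b_j\ne0$. Take a smooth $f\in\Theta$ that is supported in the interior of $I_j$ and has $\int f\ne0$. The laws under $0$ and $f$ coincide in $\Ef_{1,n}$. They are singular in $\Ef_{2,n}$, because $\sum_{i\le j}b_iY_{t_i}=b_j\int f$. Thus $F_f\notin\Hc$, and $\Delta_n\ge1/2$ by (D3).

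Now let $\Sigma_n$ be invertible. If $F_f\notin\Hc$ for some $f\in\Theta$, the laws under $0$ and $sf$ are singular in $\Ef_{2,n}$ for all $0<s\le1$. Their distance in $\Ef_{1,n}$ tends to zero as $s\to0$, so again $\Delta_n\ge1/2$. In the remaining case Theorem~\ref{thm:shift} applies to \eqref{eq:PQ}.\qed

\section{Proofs of the results in Section~\ref{s:specific}}

\subsection{Preliminary estimates}

Let Assumption~\ref{ass} hold. Then
\[
Uf=\frac f{vq'}-\Vc f,\qquad\text{where}\quad\Vc f=\frac{F_fv'}{v^2q'} .
\]
The operator $\Vc\colon L^2\to L^2(\dd q)$ is Hilbert--Schmidt, since $\|\Vc\|_{\HS}^2=\int_0^1t\,v'^2/(v^4q')\,\dd t<\infty$. In particular $F_f\in\Hc$ for all $f\in L^2$. The operator $U$ is injective and is a compact perturbation of an isomorphism. By the Fredholm alternative,
\begin{equation}\label{eq:iso}
\|Uf\|_{\dd q}\asymp\|f\| .
\end{equation}
Hence every admissible family satisfies
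\begin{equation}\label{eq:bessel}
n\Big\|\sum_kc_kf_k\Big\|^2\lesssim|\cb|^2 .
\end{equation}
This implies $n\sum_k\|Tf_k\|^2\lesssim\|T\|_{\HS}^2$ for every Hilbert--Schmidt operator $T$ defined on $L^2$. Put
\[
\Omega_n(f)=\frac{\sqrt n}{\|f\|}\int_0^1e_nf^2,\qquad\Omega_n(0)=0 .
\]

\begin{lemma}\label{lem:red}
There are functionals $R_n\ge0$ such that, for continuous $f$,
\[
\Gamma_n(f)\lesssim\Omega_n(f)+R_n(f)\qquad\text{and}\qquad\Omega_n(f)\lesssim\Gamma_n(f)+R_n(f).
\]
If $n\sup_{f\in\Theta}\|f-S_nf\|^2\to0$, then $\sum_kR_n(f_k)^2\to0$ uniformly over the admissible families.
\end{lemma}

\begin{proof}
We decompose
\[
Uf=\frac{E_nf}{q'S_nv}+\frac{f-E_nf}{vq'}+\widetilde T_nf-\Vc f,\qquad\widetilde T_nf=\frac{E_nf}{q'}\Big(\frac1v-\frac1{S_nv}\Big).
\]
Write $\osc_i$ for the oscillation on $I_i$. By continuity of $v$ at zero and dominated convergence,
\[
\|\widetilde T_n\|_{\HS}^2\lesssim\sum_i(\osc_iv)^2\le(\osc_1v)^2+\sum_{i\ge2}\frac1{i-1}\int_{I_i}t\,v'(t)^2\,\dd t\to0 .
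\]
Since $\Pi_n\to I$ strongly, the operator $T_n=(I-\Pi_n)(\widetilde T_n-\Vc)$ satisfies $\|T_n\|_{\HS}\to0$. Put $r=\|f-S_nf\|+\|T_nf\|_{\dd q}$ and $R_n(f)=\sqrt n\,r$. The last assertion of the lemma follows from (A1) and \eqref{eq:bessel}.

Let $f\ne0$, $d=\|(I-\Pi_n)Uf\|_{\dd q}$ and $d_0=\|\sqrt{e_n}f\|$. By \eqref{eq:PQU} and \eqref{eq:iso}, the quantity $\Gamma_n(f)/\sqrt n$ differs by at most $Cr$ from
\begin{equation}\label{eq:pyth}
\|Uf\|_{\dd q}-\|\Pi_nUf\|_{\dd q}\asymp d^2/\|f\| .
\end{equation}
Since $\Pi_n(1/q')=1/E_nq'$, we have $|(I-\Pi_n)(1/q')|\asymp\sqrt{e_n}$. Also $\|f-E_nf\|\le\|f-S_nf\|$, and $e_n$ is uniformly bounded. The decomposition of $Uf$ therefore gives $d\lesssim d_0+r$ and $d_0\lesssim d+r$.

The first of these bounds shows that $d\lesssim d_0$ or $d\lesssim r$. As $d\lesssim\|f\|$, in either case $d^2/\|f\|\lesssim d_0^2/\|f\|+r$. The same holds with $d$ and $d_0$ interchanged. Since $\Omega_n(f)=\sqrt n\,d_0^2/\|f\|$, the lemma follows.
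\end{proof}

We also need local Sobolev inequalities. For integer $\beta$ put $|f|_{\beta,J}^2=\int_J(f^{(\beta)})^2$. For $\beta=m+s$ with $m$ an integer and $0<s<1$, put
\[
|f|_{\beta,J}^2=\int_J\int_J\frac{(f^{(m)}(x)-f^{(m)}(y))^2}{|x-y|^{1+2s}}\,\dd x\,\dd y .
\]
For disjoint intervals within one period, $\sum_J|f|_{\beta,J}^2\lesssim\|f\|_{H^\beta}^2$. For $\beta>1/2$, Sobolev's embedding, the Bramble--Hilbert lemma \cite{DS} and scaling give
\begin{gather}
\sup_Jf^2\lesssim|J|^{-1}\int_Jf^2+|J|^{2\beta-1}|f|_{\beta,J}^2,\label{eq:loc}\\
\inf_{\deg\pi<\beta}\ \sup_J|f-\pi|^2\lesssim|J|^{2\beta-1}|f|_{\beta,J}^2,\label{eq:BH}
\end{gather}
where $\pi$ runs through polynomials. Let $\beta_1=\min\{\beta,1\}$. Summing over the cells, we obtain
\begin{equation}\label{eq:cells}
\begin{gathered}
n\|S_nf\|^2\lesssim n\|f\|^2+n^{1-2\beta}\|f\|_{H^\beta}^2,\\
n\|f-S_nf\|^2\le\sum_i(\osc_if)^2\lesssim n^{1-2\beta_1}\|f\|_{H^\beta}^2 .
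\end{gathered}
\end{equation}
We record two consequences. First, suppose that a family satisfies \eqref{eq:bessel} and $\sum_k\|f_k\|_{H^\beta}^2\lesssim1$. By \eqref{eq:iso} and \eqref{eq:cells}, a fixed small multiple of it is admissible for $\Theta(\beta,L)$. We call such a family \emph{admissible up to a constant}. Second, applying \eqref{eq:loc} to $\sum_kc_kf_k$ with $|\cb|=1$ shows that every family with \eqref{eq:bessel} satisfies
\begin{equation}\label{eq:chr}
\sup_J\sum_kf_k^2\lesssim\frac1{n|J|}+|J|^{2\beta-1}\sum_k|f_k|_{\beta,J}^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sob}}

Write $\omega=\omega_n(\beta)$ and $c_J=n^{-1}|J|^{-2\beta}$. By Theorem~\ref{thm:GM}, Lemma~\ref{lem:red} and \eqref{eq:cells}, it suffices to show that the supremum of $\sum_k\Omega_n(f_k)^2$ over the admissible families is of order $\omega^2$. We may assume $\omega>0$, since otherwise $e_n=0$ almost everywhere.

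\step{Lower bound} Let $\Jc$ be a disjoint dyadic family and $\sigma=\sum_{J\in\Jc}c_J$. Fix a smooth $\psi\ge0$ that equals $1$ on $[0,1]$ and is supported in $[-1/2,3/2]$. For $J$ with left endpoint $x_J$, let $\phi_J$ be the periodization of $|J|^{-1/2}\psi((\cdot-x_J)/|J|)$. Then $\|\phi_J\|\asymp1$ and $\|\phi_J\|_{H^\beta}^2\lesssim nc_J$. If $g^*$ denotes the Hardy--Littlewood maximal function of a periodic $g$, then
\[
\sum_{J\in\Jc}\langle g,\phi_J\rangle^2\lesssim\sum_{J\in\Jc}\int_J(g^*)^2\lesssim\|g\|^2 .
\]
By duality, the functions $f_J=(n(1+\sigma))^{-1/2}\phi_J$ satisfy \eqref{eq:bessel}, so they are admissible up to a constant. Moreover $\Omega_n(f_J)^2\gtrsim\eps_J^2/(1+\sigma)$. Summing over $J$ and taking the supremum over $\Jc$ gives the lower bound.

\step{Upper bound} Let $(f_k)$ be admissible. For $t\in2^{\Z}$, let $\Kc_t$ be the set of indices $k$ with $t\|f_k\|^2\le\int e_nf_k^2<2t\|f_k\|^2$. Put
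\[
m_t(J)=n\sum_{k\in\Kc_t}\int_Jf_k^2,\qquad x_t(J)=\sum_{k\in\Kc_t}|f_k|_{\beta,J}^2 ,
\]
and omit the argument when $J=(0,1]$. Then $\sum_tx_t\lesssim1$ and $\sum_k\Omega_n(f_k)^2\le4\sum_tt^2m_t$. By \eqref{eq:loc} and \eqref{eq:chr}, there is a constant $C_1$ such that for all $J$
\begin{equation}\label{eq:key}
n\sum_{k\in\Kc_t}\int_Je_nf_k^2\le C_1\eps_J\big(\min\{1,m_t(J)\}+x_t(J)/c_J\big).
\end{equation}
Let $\Pc_t$ consist of the maximal dyadic intervals $J$ with
\begin{equation}\label{eq:stop}
t\eps_J\le8C_1\omega^2c_J .
\end{equation}
This is a finite partition of $(0,1]$, because $e_n$ is bounded. Multiplying \eqref{eq:key} by $t$ and summing over $\Pc_t$ gives
\[
t^2m_t\le C_1\sum_{J\in\Pc_t}t\eps_J\min\{1,m_t(J)\}+8C_1^2\omega^2x_t .
\]
The intervals with $2C_1\eps_J\le t$ contribute at most $t^2m_t/2$ to the first term. With $\Pc_t^*=\{J\in\Pc_t:t<2C_1\eps_J\}$ we conclude that
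\begin{equation}\label{eq:sum}
\sum_tt^2m_t\lesssim\omega^2+\sum_J\ \sum_{t:\,J\in\Pc_t^*}t\eps_J .
\end{equation}
For $J=(0,1]$ the inner sum is at most $4C_1\eps_J^2\le8C_1\omega^2$.

Call a dyadic interval $J$ \emph{heavy} if $\eps_J^2>2\omega^2c_J$. If $J\in\Pc_t^*$ is not $(0,1]$, its parent $J'$ violates \eqref{eq:stop}. Since $\eps_J\le2\eps_{J'}$, we get
\[
8C_1\omega^2c_{J'}<t\eps_{J'}\le4C_1\eps_{J'}^2 ,
\]
so $J'$ is heavy. By \eqref{eq:stop} and summation of a geometric series, the inner sum in \eqref{eq:sum} is then at most $16C_1\omega^2c_J\lesssim\omega^2c_{J'}$. It remains to show that $\sum_{J\text{ heavy}}c_J\lesssim1$.

There are finitely many heavy intervals, and the minimal ones are disjoint. Let $\sigma$ be the sum of $c_J$ over the minimal ones. Then \eqref{eq:omega} gives $2\omega^2\sigma\le\omega^2(1+\sigma)$, that is, $\sigma\le1$. Every heavy interval contains a minimal one, and passing to the parent divides $c_J$ by $4^\beta$. Hence $\sum_{J\text{ heavy}}c_J\le(1-4^{-\beta})^{-1}$.\qed

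\subsection{Proof of Theorem~\ref{thm:hol}}

Let $\alpha\le1/2$. For a small constant $b>0$, the function $f(x)=bn^{-\alpha}\sin(2\pi nx)$ belongs to the class. It has $P_n(f)=0$ and $Q_n(f)\gtrsim1$, so equivalence fails by (D3).

Now let $\alpha>1/2$ and $\omega=\widetilde\omega_n(\alpha)$. Let $h$ be the length of the intervals in $\Jc_n$, so that $h\ge1/n$ and $nh^{2\alpha+1}\asymp1$. On the class we have $n\|f-S_nf\|^2\le L^2n^{1-2\alpha}$, so Lemma~\ref{lem:red} applies.

\step{Upper bound} Let $A_j$ be the averaging operator for the uniform partition of mesh $2^{-j}h$, and put $D_j=A_j-A_{j-1}$. For continuous $f$ we have $f^2=(A_0f)^2+\sum_{j\ge1}D_jf\,(A_jf+A_{j-1}f)$, with uniform convergence. Integrate this against $e_n$. In the $j$th term $e_n$ can be replaced by $A_je_n$, and the Cauchy--Schwarz inequality gives
\[
\Omega_n(f)\le\sqrt n\,\|A_0e_n\cdot A_0f\|+2\sqrt n\sum_{j\ge1}\|A_je_n\cdot D_jf\| .
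\]
Let $(f_k)$ be admissible. The operator $f\mapsto A_0e_n\cdot A_0f$ has Hilbert--Schmidt norm $\omega$, so $n\sum_k\|A_0e_n\cdot A_0f_k\|^2\lesssim\omega^2$. Since $e_n\ge0$, we have $\|A_je_n\|^2\le2^jh\omega^2$. Thus (A1) yields
\[
n\sum_k\|A_je_n\cdot D_jf_k\|^2\lesssim n(2^{-j}h)^{2\alpha}\,2^jh\omega^2\lesssim2^{-j(2\alpha-1)}\omega^2 .
\]
By Minkowski's inequality, $\sum_k\Omega_n(f_k)^2\lesssim\omega^2$. Lemma~\ref{lem:red} and Theorem~\ref{thm:shift}(i) give the upper bound.

\step{Lower bound} Fix a smooth odd $\psi$ that is supported in $[-4,4]$ and equals $1$ on $[1,3]$. For $J=(jh,(j+1)h]$ choose $z_J\in n^{-1}\Z\cap[(j-2)h,(j-1)h]$, and put
\[
g_J(x)=bh^\alpha\psi((x-z_J)/h),\qquad x\in[0,1].
\]
Then $Q_n(g_J)\asymp b^2$, $P_n(g_J)\lesssim b^2$ and $\Omega_n(g_J)\gtrsim b\eps_J$. Split the indices $6\le j\le1/h-3$ into residue classes modulo $12$. Each of the at most eight other indices forms a class of its own.

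Within a residue class, the supports lie in $[0,1]$ and no cell meets two of them. By oddness, $\int g_J=0$ and $\sum_ig_J(t_i)=0$. Hence $Ug_J$ and $\Pi_nUS_ng_J$ vanish outside the cells that meet the support of $g_J$. By \eqref{eq:PQU}, both $P_n$ and $Q_n$ are diagonal on each class.

For a small constant $b$, each class therefore satisfies (A2), and all signed sums of its members lie in $\Fc(\alpha,L,M)$. Averaging over the signs gives (A1). Further, $r_J=(Q_n-P_n)(g_J)$ satisfies $|r_J|\ge\sqrt{Q_n(g_J)}\,\Gamma_n(g_J)\gtrsim\Gamma_n(g_J)$. By Lemma~\ref{lem:red}, one of the at most $20$ classes has $(\sum r_J^2)^{1/2}\ge c\omega-o(1)$. Lemma~\ref{lem:cube} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:rates}}

By Theorem~\ref{thm:GM} it suffices to find the order of $\rho_n$. The single function $n^{-\beta}\sin(2\pi nx)$ is admissible up to a constant and vanishes on the design. Hence
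\begin{equation}\label{eq:alias}
\rho_n\gtrsim n^{1/2-\beta}.
\end{equation}
The operator $Uf=w(vf-v'F_f)$ has $C^1$ coefficients, so
\begin{equation}\label{eq:d}
\|(I-\Pi_n)Uf\|_{\dd q}\lesssim\|f-E_nf\|+n^{-1}\|f\| .
\end{equation}
If $\beta\le1$, then \eqref{eq:d} and \eqref{eq:cells} give $\Gamma_n(f)\lesssim n^{1/2-\beta}\|f\|_{H^\beta}$. As $s_n\le n^{1/2-\beta}$ in this range, the claim follows. From now on let $\beta>1$. With $\chi=(wv')'/v$, integration by parts gives
\begin{equation}\label{eq:Qform}
\frac{Q_n(f)}n=\int wf^2+\int\chi F_f^2-\frac{w(1)v'(1)}{v(1)}F_f(1)^2,\qquad f\in L^2 .
\end{equation}

\step{The fourth case} If $w$ and $v'$ are constant, then $\chi=0$, and $US_nf$ is constant on each cell. Hence $P_n(f)=Q_n(S_nf)$. Write $f=f_0+f_1$, where $f_0$ contains the frequencies $|k|<n/2$. Then $\|S_nf_0\|=\|f_0\|$ and $\int S_nf_0=\int f_0$, so $\Gamma_n(f_0)=0$ by \eqref{eq:Qform}. By \eqref{eq:cells},
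\[
\Gamma_n(f)\le\sqrt{P_n(f_1)}+\sqrt{Q_n(f_1)}\lesssim n^{1/2-\beta}\|f\|_{H^\beta},
\]
which settles this case.

\step{Reduction to a translation} Put $f^s=f(\cdot+s)$, $\tau=1/(2n)$, $g=f^\tau$ and $\beta_2=\min\{\beta,2\}$. We claim that
\begin{equation}\label{eq:shift}
\big|\sqrt{P_n(f)}-\sqrt{Q_n(g)}\big|\lesssim n^{1/2-\beta_2}\|f\|_{H^\beta}.
\end{equation}
The midpoint rule is exact for affine functions, so \eqref{eq:BH} gives $\|S_nf-E_ng\|\lesssim n^{-\beta_2}\|f\|_{H^\beta}$. Also $\Pi_nUE_ng=\Pi_nUg$, because $\Pi_nUg$ depends only on the values $F_g(t_i)$. It thus remains to bound \eqref{eq:pyth} for $g$. By \eqref{eq:d} we have $d\lesssim\min\{\|g\|,n^{-1}\|g\|_{H^1}\}$. Interpolation between $L^2$ and $H^{\beta_2}$ gives
\[
d^2/\|g\|\lesssim n^{-\beta_2}\|g\|_{H^1}^{\beta_2}\|g\|^{1-\beta_2}\le n^{-\beta_2}\|g\|_{H^{\beta_2}},
\]
which proves \eqref{eq:shift}.

We have $\partial_sF_{f^s}=f^s-f^s(0)$, and $F_{f^s}(1)$ does not depend on $s$. So \eqref{eq:Qform} yields $\partial_sQ_n(f^s)=nB(f^s)$, where
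\[
B(f)=(w(1)-w(0))f(0)^2-2f(0)\int\chi F_f+2\int\chi F_ff-\int w'f^2 .
\]
Together with \eqref{eq:iso} this shows that
\begin{equation}\label{eq:Psi}
\big|\sqrt{Q_n(f^\tau)}-\sqrt{Q_n(f)}\big|\asymp\Psi_n(f):=\frac{\sqrt n}{\|f\|}\Big|\int_0^\tau B(f^s)\,\dd s\Big| .
\end{equation}
We will show that in the first three cases, for large $n$, the supremum of $\sum_k\Psi_n(f_k)^2$ over the admissible families is of order $s_n^2$. Then \eqref{eq:shift} and \eqref{eq:Psi} give
\[
cs_n-Cn^{1/2-\beta_2}\le\rho_n\le Cs_n+Cn^{1/2-\beta_2}.
\]
The theorem follows from \eqref{eq:alias} if $\beta\le2$, and from \eqref{eq:alias} and $n^{-3/2}=o(s_n)$ if $\beta>2$. Put $h=n^{-1/(2\beta)}$ and $l=1/\lceil n^{1/(2\beta+1)}\rceil$. The three values of $s_n$ are of order $(nh)^{-1}$, $n^{-1}h^{-1/2}$ and $n^{-1}l^{-1/2}$.

\step{Upper bound} Let $(f_k)$ be admissible. Use \eqref{eq:chr} on intervals of length $h$, and also integrate it over the partition of mesh $l$. This gives
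\begin{equation}\label{eq:three}
\sup_x\sum_kf_k(x)^2\lesssim\frac1{nh},\qquad\sum_k\|f_k\|^2\lesssim\frac1{nl}.
\end{equation}
Optimizing $|J|$ in \eqref{eq:loc} gives $f(x)^2\lesssim\|f\|^{2-1/\beta}\|f\|_{H^\beta}^{1/\beta}$. If $\|f\|\ge h^\beta\|f\|_{H^\beta}$, this implies $f(x)^4/\|f\|^2\lesssim f(x)^2/h$. Otherwise it implies $f(x)^4/\|f\|^2\lesssim h^{2\beta-2}\|f\|_{H^\beta}^2$. Consequently
\begin{equation}\label{eq:four}
\sup_x\sum_k\frac{f_k(x)^4}{\|f_k\|^2}\lesssim\frac1{nh^2}.
\end{equation}
By Jensen's inequality and the definition of $B$,
\[
\sum_k\Psi_n(f_k)^2\lesssim\frac1n\sup_s\sum_k\Big((w(1)-w(0))^2\frac{f_k(s)^4}{\|f_k\|^2}+\|\chi\|^2f_k(s)^2+\|f_k\|^2\Big).
\]
By \eqref{eq:three} and \eqref{eq:four}, this is $O(s_n^2)$ in each of the three cases.

\step{Lower bound} Fix a smooth $\psi$ that is supported in $[-1/2,1/2]$ and equals $1$ near zero. Let $\phi$ be the periodization of $(nh)^{-1/2}\psi(\cdot/h)$. Then $\|\phi\|\asymp n^{-1/2}$ and $\|\phi\|_{H^\beta}\lesssim1$. For large $n$ we have $\phi(s)=(nh)^{-1/2}$ on $[0,\tau]$. All families below are admissible up to a constant, and all estimates are uniform in $s\in[0,\tau]$.

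In the first case $B(\phi^s)=(nh)^{-1}(w(1)-w(0)+o(1))$, so $\Psi_n(\phi)\gtrsim(nh)^{-1}$.

In the second case $\chi\ne0$, so there is a trigonometric polynomial $\zeta$ with $\int\chi F_\zeta\ne0$. Take $f=\phi+n^{-1/2}\zeta$. Since $\int|\phi|=o(n^{-1/2})$, we get
\[
B(f^s)=-2n^{-1}h^{-1/2}\Big(\int\chi F_\zeta+o(1)\Big),
\]
and hence $\Psi_n(f)\gtrsim n^{-1}h^{-1/2}$.

In the third case $B(f)=-\int w'f^2$, and $w'$ has constant sign and is bounded away from zero on some interval. In the middle half of this interval place $\asymp1/l$ disjointly supported translates $f_k$ of $(nl)^{-1/2}\psi(\cdot/l)$. Each has $\|f_k\|_{H^\beta}^2\lesssim l$ and $\Psi_n(f_k)\gtrsim1/n$. Therefore $\sum_k\Psi_n(f_k)^2\gtrsim n^{-2}l^{-1}$.\qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

Let $\omega$ be $\omega_n(s)$ or $\widetilde\omega_n(s)$, according to the class, and put $p=2+1/s$. We claim that
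\begin{equation}\label{eq:sandwich}
n^{1/(4s+2)}\|e_n\|_{L^1}\lesssim\omega\lesssim n^{1/(4s+2)}\|e_n\|_{L^p}.
\end{equation}
For $\widetilde\omega_n(s)$ both bounds follow from Jensen's inequality. So does the lower bound for $\omega_n(s)$, if we take a uniform dyadic partition into $\asymp n^{1/(2s+1)}$ intervals. For the upper bound let $\sigma=n^{-1}\sum_{J\in\Jc}|J|^{-2s}$. Two applications of H\"older's inequality give
\[
\sum_{J\in\Jc}\eps_J^2\le\sum_{J\in\Jc}|J|^{-2/p}\Big(\int_Je_n^p\Big)^{2/p}\le\|e_n\|_{L^p}^2(n\sigma)^{1/(2s+1)}.
\]
Since $\sigma^{1/(2s+1)}\le1+\sigma$, this proves \eqref{eq:sandwich}.

If $q'$ is H\"older continuous with index $\gamma$, then $e_n\lesssim n^{-2\gamma}$. If $q'$ has bounded variation, then $\int e_n^p\lesssim1/n$, so $\omega\lesssim n^{(1-2s)/(4s+2)}$. Now (i) follows from Theorems~\ref{thm:sob} and~\ref{thm:hol}.

For (ii), let $0<\gamma<1$ and
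\begin{equation}\label{eq:weier}
q'(t)=1+b\sum_{j\ge1}2^{-j\gamma}\cos(2\pi2^jt),
\end{equation}
where $b>0$ is so small that $q'\ge1/2$. This Weierstrass function is H\"older continuous with index $\gamma$. Hence $E_nq'$ has total variation $O(n^{1-\gamma})$, and integration by parts gives
\[
\|q'-E_nq'\|\ge\int_0^1(q'-E_nq')(t)\cos(2\pi2^jt)\,\dd t\ge\tfrac b2\,2^{-j\gamma}-Cn^{1-\gamma}2^{-j}.
\]
Choose $j$ with $An\le2^j<2An$ for a large constant $A$. Then $\|e_n\|_{L^1}\gtrsim n^{-2\gamma}$. For $\gamma=1/(8s+4)$, inequality \eqref{eq:sandwich} gives $\omega\gtrsim1$, and the lower bounds of Theorems~\ref{thm:sob} and~\ref{thm:hol} apply.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

Put $w(t)=t^{1-p}/p$. If $p\ge2$, then $\int w=\infty$. So $F_1\notin\Hc$, and Theorem~\ref{thm:GM}(i) applies. Let $p<2$. By \eqref{eq:PQU},
\[
Q_n(f)=n\int wf^2,\qquad P_n(f)=\sum_iw_if(t_i)^2,\qquad w_i=\frac1{n(t_i^p-t_{i-1}^p)}\asymp t_i^{1-p}.
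\]
If $p\ge2\beta$, take $f=bn^{1/2-\beta}\psi(n\,\cdot)$, with a smooth $\psi\ne0$ supported in $(0,1)$ and a small constant $b$. Then $f\in\Theta(\beta,L)$, $P_n(f)=0$ and $Q_n(f)\asymp n^{p-2\beta}\ge1$. Equivalence fails by (D3).

Now let $p<2\beta_1$, and put $\bar w_i=n\int_{I_i}w$. Then $\bar w_i/w_i=1+O(1/i)$. The triangle inequality gives
\[
\Gamma_n(f)^2\lesssim\max_i\bar w_i\sum_i(\osc_if)^2+\sum_ii^{-2}w_if(t_i)^2 .
\]
The bounds \eqref{eq:loc} and \eqref{eq:cells} do not involve the process. For an admissible family we therefore obtain
\[
\sum_k\Gamma_n(f_k)^2\lesssim n^{\max\{p,1\}-2\beta_1}+\sum_ii^{-2}\ell_i,\qquad\ell_i=w_i\sum_kf_k(t_i)^2 .
\]
The first term tends to zero, and $\ell_i\le1$ by (A2). It remains to show that $\ell_i\to0$ for fixed $i$, uniformly over the admissible families.

For $p<1$ this follows from (A1) and $w_i\to0$. For $p\ge1$ fix $A\ge i$ and put $J=[0,A/n]$. Every $g=\sum_kc_kf_k$ with $|\cb|=1$ satisfies $n\,w(A/n)\int_Jg^2\le1$ and $\|g\|_{H^\beta}\le L$. Inequality \eqref{eq:loc} with exponent $\beta_1$ and the bound $w_i\lesssim n^{p-1}$ yield
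\[
\ell_i\lesssim A^{p-2}+A^{2\beta_1-1}n^{p-2\beta_1}.
\]
Letting $n\to\infty$ and then $A\to\infty$ shows that $\rho_n\to0$.\qed

\end{document}
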